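\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{The dyadic and the continuous Hilbert transforms:\\ a four--point proof of the upper bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Domelevo and Petermichl that, for
  functions with values in any Banach space, the $L^p$ norm of the Hilbert
  transform is at most that of the dyadic Hilbert transform. The proof uses
  one inequality for a Bellman function and the mean value inequality for
  subharmonic functions.
\end{abstract}

\section{Introduction}

Fix a Banach space $X$, with norm $|\cdot|$, and an exponent
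$1 \leqslant p < \infty$. On the unit circle $\partial\mathbb{D}$, the Hilbert
transform $\cH$ annihilates constants and acts by
\[ \cos kt \mapsto \sin kt, \qquad \sin kt \mapsto -\cos kt, \qquad k \geqslant 1. \]
Write $\mathcal{D}$ for the dyadic subintervals of $I_0 := [0,1)$, $I_-$ and
$I_+$ for the left and right halves of $I$, and
$h_I := |I|^{-1/2}(\mathbf{1}_{I_+} - \mathbf{1}_{I_-})$. The dyadic Hilbert
transform $\cS$ annihilates constants and $h_{I_0}$, and acts by
\[ h_{I_+} \mapsto h_{I_-}, \qquad h_{I_-} \mapsto -h_{I_+}, \qquad I \in \mathcal{D}. \]
These rules define $\cH$ on trigonometric polynomials and $\cS$ on finite Haar
expansions with coefficients in $X$. The two classes are dense in
$L^p(\partial\mathbb{D},X)$ and $L^p(I_0,X)$ respectively, so the operator
norms, finite or not, are computed on them. Our purpose is a simple proof of
the following result.

\begin{theorem}[Domelevo--Petermichl \cite{DP2}]\label{T:main}
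  For every Banach space $X$, the $X$--valued operators $\cH$ and $\cS$ satisfy
  \[ \|\cH\|_{p \to p} \leqslant \|\cS\|_{p \to p}. \]
\end{theorem}

The reverse inequality holds up to an absolute constant \cite{DP1}. For the
classical Haar shift, an upper bound for $\cH$ follows from the averaging
formula of \textsc{Petermichl} \cite{Pet}, but the corresponding average of
$\cS$ vanishes \cite{DP2}. \textsc{Domelevo} and \textsc{Petermichl} therefore
represent $\cH$ by stochastic integrals and approximate planar Brownian motion
by a dyadic random walk with memory. This requires two time scales, stopping
times, moment estimates and a weak convergence theorem. Their later account
\cite{DP3} takes the same route, and we know of no other earlier proof. The
argument below needs none of these tools.

\paragraph{Subharmonic minorants and the Hilbert transform}
A classical way to prove $\|\cH f\|_p \leqslant s\|f\|_p$ for real $f$ is to
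find a subharmonic minorant of $s^p|x|^p - |y|^p$ that is nonnegative for
$y=0$, and to compose it with the analytic function $f + i\cH f$.
\textsc{Pichorides} \cite{Pic} obtained the sharp constant in this way, and
\textsc{Cole} showed that such a minorant exists whenever the inequality holds,
see \cite{Gam}. Versions with plurisubharmonic minorants are due to
\textsc{Hollenbeck}--\textsc{Kalton}--\textsc{Verbitsky} \cite{HKV} and, in
Banach spaces, to \textsc{Os\k{e}kowski}--\textsc{Yaroslavtsev} \cite{OY}. In
these existence theorems the minorant comes from a bound for $\cH$. We shall
produce it from a bound for $\cS$.

\paragraph{Strategy and motivation}
We attach to $\cS$ its Bellman function $U$, defined on a complex vector space.
On the four quarters of $I_0$, a suitable function $\psi + i\cS\psi$ takes the
values $\pm v$, $\pm iv$, where the vector $v$ is arbitrary. This gives the
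\emph{four--point inequality}
\begin{equation}\label{eq:four}
  U(w) \leqslant \frac14 \sum_{k=0}^{3} U(w + i^k v) \qquad \text{for all } w, v,
\end{equation}
proved in Section \ref{S:bellman}. It says that the five--point discrete
Laplacian of $U$ is nonnegative on every complex line, so $U$ is a minorant of
the required kind. Section \ref{S:mean} derives the resulting mean value
estimate, and Section \ref{S:main} concludes.

\begin{remark}
  The new step is the observation that the Bellman function of $\cS$ satisfies
  \eqref{eq:four}. The ingredients have earlier sources. That $\cS$ rotates
  increments by a right angle is the key algebraic fact of \cite{DP2}. Defining
  a function by an extremal problem and splicing test functions is the method of
  \textsc{Burkholder} \cite{Bur}. With circles in place of four points, such a
  construction gives the plurisubharmonic envelopes of \textsc{Edgar}
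  \cite{Edg}, see also \textsc{Bu}--\textsc{Schachermayer} \cite{BS}. Dyadic
  Bellman functions were used to bound continuous operators by, among others,
  \textsc{Petermichl}--\textsc{Volberg} \cite{PV}. Finally, Lemma \ref{L:mean}
  is the textbook smoothing argument for plurisubharmonic functions
  \cite[Section 2.6]{Hor}, which we give in full.
\end{remark}

\section{The Bellman function and the four--point inequality}\label{S:bellman}

\paragraph{Notations}
We may assume that $s := \|\cS\|_{p\to p}$ is finite. Since $\cH$ and $\cS$ are
real operators, we may also regard $X$ as a real Banach space. Let
$E \subset X$ be a subspace of finite dimension $d \geqslant 1$. A choice of
basis identifies $E$ with $\mathbb{R}^d$ and its complexification $E + iE$ with
$\mathbb{C}^d$. On $E$ we keep the norm of $X$.

\paragraph{Construction of the Bellman function}
Let $\cT$ be the set of finite sums $\sum_{I \neq I_0} x_I h_I$ with
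$x_I \in E$. For $x,y \in E$ and $w \in \mathbb{C}^d$, put
\[ V(x+iy) := s^p|x|^p - |y|^p, \qquad
   U(w) := \inf_{\varphi \in \cT} \int_0^1 V\big(w + \varphi(t) + i\cS\varphi(t)\big) \dd t. \]
The function $U : \mathbb{C}^d \to [-\infty,\infty)$ is an infimum of
continuous functions, hence upper semicontinuous, hence Borel.

\begin{lemma}\label{L:bellman}
  We have $U \leqslant V$ on $\mathbb{C}^d$ and $U \geqslant 0$ on $E$.
  Moreover, $U$ satisfies \eqref{eq:four}.
\end{lemma}

\begin{proof}
  The choice $\varphi = 0$ gives $U \leqslant V$. If $w = x \in E$, then
  $\cS\varphi = \cS(x+\varphi)$, so the integral equals
  $s^p\|x+\varphi\|_p^p - \|\cS(x+\varphi)\|_p^p \geqslant 0$.

  To prove \eqref{eq:four}, write $v = a+ib$ with $a,b \in E$, and let
  $\psi := (a\,h_{[0,1/2)} + b\,h_{[1/2,1)})/\sqrt2$. Then
  $\cS\psi = (b\,h_{[0,1/2)} - a\,h_{[1/2,1)})/\sqrt2$. On the quarters
  $Q_1,\dots,Q_4$ of $I_0$, numbered from left to right, the values are
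  \[ \begin{array}{c|rrrr}
       & Q_1 & Q_2 & Q_3 & Q_4\\ \hline
       \psi & -a & a & -b & b\\
       \cS\psi & -b & b & a & -a\\
       \psi + i\cS\psi & -v & v & iv & -iv
     \end{array} \]
  Call $v_1,\dots,v_4$ the entries of the last row.

  For a function $g$ on $I_0$, let $R_j g$ be its rescaled copy on $Q_j$, that
  is, $R_j g(t) := g(4t-j+1)$ on $Q_j$ and $R_j g := 0$ elsewhere. For each
  $I \in \mathcal{D}$ we have $R_j h_{I_\pm} = \frac12 h_{J_\pm}$, where
  $J \subset Q_j$ is the copy of $I$. Hence $R_j$ maps $\cT$ into $\cT$, and
  $\cS R_j = R_j \cS$ on $\cT$.

  Now take any $\varphi_1,\dots,\varphi_4 \in \cT$ and set
  $\varphi := \psi + \sum_j R_j\varphi_j \in \cT$. On $Q_j$ we have
  $\varphi + i\cS\varphi = v_j + R_j(\varphi_j + i\cS\varphi_j)$, and therefore
  \[ U(w) \leqslant \int_0^1 V(w + \varphi + i\cS\varphi) \dd t
     = \frac14 \sum_{j=1}^4 \int_0^1 V(w + v_j + \varphi_j + i\cS\varphi_j) \dd t. \]
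  Taking the infimum over each $\varphi_j$ gives \eqref{eq:four}.
\end{proof}

\section{An auxiliary mean value estimate}\label{S:mean}

\begin{lemma}\label{L:mean}
  Let $U$ and $V$ be as above. For every polynomial
  $F : \mathbb{C} \to \mathbb{C}^d$,
  \[ U(F(0)) \leqslant \frac{1}{2\pi}\int_0^{2\pi} V(F(e^{it})) \dd t. \]
\end{lemma}

\begin{proof}
  From $U(0) \geqslant 0$, $U \leqslant V$ and \eqref{eq:four} at $w=0$, we get
  \[ -V(iv) - V(-v) - V(-iv) \leqslant U(v) \leqslant V(v), \]
  so $U$ is locally bounded. Choose a smooth, compactly supported, radial
  function $\rho \geqslant 0$ on $\mathbb{C}^d$ with integral $1$. For
  $\varepsilon > 0$, put
  \[ U_\varepsilon(w) := \int_{\mathbb{C}^d} U(w + \varepsilon v)\rho(v) \dd v, \]
  and define $V_\varepsilon$ in the same way. Then $U_\varepsilon$ is smooth,
  and it satisfies \eqref{eq:four} because it is an average of translates of
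  $U$. Moreover $U \leqslant U_\varepsilon \leqslant V_\varepsilon$. For the
  first inequality, replace $v$ by $\varepsilon v$ in \eqref{eq:four}, integrate
  against $\rho$, and use $\rho(iv) = \rho(v)$.

  Apply \eqref{eq:four} to $U_\varepsilon$ with the increment $rv$, $r>0$,
  subtract $U_\varepsilon(w)$, divide by $r^2$ and let $r \to 0$. The real
  Hessian of $U_\varepsilon$ then satisfies
  \[ \mathrm{D}^2U_\varepsilon(w)[v,v] + \mathrm{D}^2U_\varepsilon(w)[iv,iv] \geqslant 0. \]
  The two real partial derivatives of $F$ are $F'$ and $iF'$, and
  $\Delta F = 0$. By the chain rule,
  \[ \Delta(U_\varepsilon \circ F)
     = \mathrm{D}^2U_\varepsilon(F)[F',F'] + \mathrm{D}^2U_\varepsilon(F)[iF',iF'] \geqslant 0. \]
  A smooth function with nonnegative Laplacian is, at the origin, at most its
  mean over the unit circle. Thus
  \[ U(F(0)) \leqslant U_\varepsilon(F(0))
     \leqslant \frac{1}{2\pi}\int_0^{2\pi} U_\varepsilon(F(e^{it})) \dd t
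     \leqslant \frac{1}{2\pi}\int_0^{2\pi} V_\varepsilon(F(e^{it})) \dd t. \]
  As $\varepsilon \to 0$, $V_\varepsilon$ tends to the continuous function $V$
  uniformly on compact sets, which proves the lemma.
\end{proof}

\section{Proof of the main result}\label{S:main}

\begin{proof}[Proof of Theorem \ref{T:main}]
  Let $f(e^{it}) = a_0 + \sum_{k=1}^n (a_k\cos kt + b_k \sin kt)$ be a nonzero
  trigonometric polynomial with coefficients in $X$, and let $E$ be the real
  span of these coefficients. The polynomial
  \[ F(z) := a_0 + \sum_{k=1}^n (a_k - ib_k)z^k \]
  takes values in $E+iE$, equals $f + i\cH f$ on $\partial\mathbb{D}$, and has
  $F(0) = a_0 \in E$. By Lemmas \ref{L:bellman} and \ref{L:mean},
  \[ 0 \leqslant U(a_0) \leqslant \frac{1}{2\pi}\int_0^{2\pi}
     \big(s^p|f(e^{it})|^p - |\cH f(e^{it})|^p\big) \dd t. \]
  Hence $\|\cH f\|_p \leqslant s\|f\|_p$ for all trigonometric polynomials, and
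  by density $\|\cH\|_{p\to p} \leqslant s = \|\cS\|_{p\to p}$.
\end{proof}

\begin{remark}
  Apart from the continuity of $V$, its particular form was used only to show
  that $U \geqslant 0$ on $E$. The same proof therefore transfers other integral
  inequalities without loss. If $V : X \times X \to \mathbb{R}$ is continuous
  and $\int_0^1 V(\varphi,\cS\varphi) \dd t \geqslant 0$ for every finite Haar
  expansion $\varphi$, constant term included, then
  $\int_0^{2\pi} V(f,\cH f) \dd t \geqslant 0$ for every $X$--valued
  trigonometric polynomial $f$.
\end{remark}

\end{document}
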